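\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\nl{\newline}
\def\bo{\hfill $\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MQ}{\mathcal{Q}}

\begin{document}
\begin{center}
{\Large {\bf A separation theorem for Beurling integers}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lagarias asked whether a system of Beurling integers with gaps bounded above and below must consist of ordinary integers. We show that such rigidity, if it holds, holds only by a narrow margin. Every system of Beurling primes with $\pi(x)\le(1+o(1))x/\log x$ has arbitrarily small multiplicative perturbations whose primes are algebraically independent and whose integers have gaps bounded below. The constant $1$ is sharp. If gaps as small as $(\log n)^{-1-o(1)}$ are allowed, one can also have the prime number theorem and a positive density of integers. Finally, we determine the best gap exponent that perturbation can achieve for an arbitrary system of polynomial growth.
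\end{abstract}

\noindent
{\large {\bf 1. Introduction}}\nl
The mean square of a general Dirichlet series $\sum_j c_jn_j^{-s}$ is classically studied through the spacing of the numbers $n_j$. For the ordinary integers, the fact that the gaps equal $1$ gives
\[
\int_0^T\Bigl|\sum_{n_j\le X}c_jn_j^{-it}\Bigr|^2dt=\sum_{n_j\le X}|c_j|^2\bigl(T+O(n_j)\bigr),\tag{1.1}
\]
a formula behind much of the theory of the Riemann zeta function. In the theory of \emph{Beurling generalized integers} \cite{DZ} such information is hard to come by. Here one starts from real numbers $p_j>1$ tending to infinity, the primes of the system $\MP$, and lets $1=n_1\le n_2\le\cdots$ be their finite products, listed with multiplicity. The counting functions are denoted by $\pi_\MP$ and $N_\MP$, and $\zeta_\MP(s)=\sum_jn_j^{-s}$. A standard hypothesis is
\[
N_\MP(x)=\rho x+O(x^\beta),\qquad \rho>0,\quad \beta<1.\tag{1.2}
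\]
Separation of the $n_j$ was assumed in the study of the second moment of $\zeta_\MP$ in \cite{DGN}. Broucke and Hilberdink \cite{BH} dispensed with it for $\Re s>\frac{1+\beta}{2}$. Their asymptotic formulae on the line $\Re s=\frac{1+\beta}2$ still require it, in the strong form $n_{j+1}-n_j\gg1$ or with a loss of less than two logarithms.

Can so strong a condition hold for a system that is unlike the ordinary integers? Lagarias \cite{L} classified the systems contained in $\Z$ with the \emph{Delone property} $1\ll n_{j+1}-n_j\ll1$, and asked whether there are any not contained in $\Z$. Ruzsa \cite{R} conjectured that there are none. He proved that $\liminf(n_{j+1}-n_j)=0$ if one adjoins a non-integer to the rational primes, even after removing a set of primes with convergent reciprocal sum. The densest non-integral examples in \cite{R} with $n_{j+1}-n_j\ge1$ are built from half of the rational primes, and have $N_\MP(x)\ll x/\sqrt{\log x}$.

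In this article we show that well separated systems are abundant, right up to the critical density. Let $\MQ=(q_j)$ be a system with $1<q_1\le q_2\le\cdots$. We call $\MP=(p_j)$ an \emph{$\eps$-perturbation} of $\MQ$ if $|\log(p_j/q_j)|\le\eps$ for all $j$; the $p_j$ need not be in increasing order. We consider the conditions
\[
\limsup_{x\to\infty}\frac{\pi_\MQ(x)\log x}{x}\le1\tag{1.3}
\]
and
\[
\int_2^\infty\Bigl|\pi_\MQ(x)-\frac{x}{\log x}\Bigr|\frac{dx}{x^2}<\infty.\tag{1.4}
\]
By a theorem of Diamond \cite{D} (see also \cite{K}), (1.4) implies $N_\MQ(x)\sim\rho x$ for some $\rho>0$. Both conditions hold if $\MQ$ satisfies (1.2), since Landau's theorem then gives $\pi_\MQ(x)=\operatorname{li}(x)+O(xe^{-c\sqrt{\log x}})$; see \cite{DZ}.

\medskip\noindent
{\bf Theorem 1.1}\nl
{\em Suppose that $\MQ$ satisfies $(1.3)$, and let $\eps>0$.
\begin{enumerate}
\item[(a)] There is an $\eps$-perturbation of $\MQ$ whose primes are algebraically independent over $\Q$ and whose integers satisfy
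\[ \inf_j\,(n_{j+1}-n_j)>0.\]
\item[(b)] There is an $\eps$-perturbation $\MP$ of $\MQ$ with $p_j\sim q_j$, whose primes are algebraically independent over $\Q$ and whose integers satisfy
\[ n_{j+1}-n_j\gg_\eta(\log n_{j+1})^{-1-\eta}\quad\text{for every }\eta>0.\]
If $\MQ$ satisfies $(1.4)$, then so does $\MP$, and hence $N_\MP(x)\sim\rho x$ for some $\rho>0$.
\end{enumerate}}

\noindent
{\bf Remark 1}\, (i)\, The constant $1$ in (1.3) is best possible for part (a); see Section 3.

(ii)\, Take for $\MQ$ the rational primes. Part (a) gives transcendental systems that obey (1.1) and have at least $(e^{-\eps}+o(1))x/\log x$ primes up to $x$. Part (b) gives transcendental systems with the prime number theorem and positive density, whose smallest gaps are within a factor $(\log n)^{1+o(1)}$ of the average gap.

(iii)\, We do not settle the question of Lagarias. The Delone property requires positive density together with gaps bounded below, and each part of Theorem 1.1 misses one of these narrowly. The gap constants depend on $\eps$ and $\MQ$, and we do not claim that the perturbation retains the power saving in (1.2).

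\medskip
The closest earlier result on perturbations is the following \cite[Theorem 1.2]{BKP}.

\medskip\noindent
{\bf Theorem} [Broucke, Kouroupis, Perfekt]\nl
{\em Suppose that $\zeta_\MQ$ has finite abscissa of convergence, and let $A>0$. There is a system $\MP$ with $|p_j-q_j|\le q_j^{-A}$ whose integers satisfy $n_{j+1}-n_j\gg n_{j+1}^{-B}$ for some $B>0$.}

\medskip
Their perturbation is much smaller than ours, and their separation much weaker. The proof is metric. For systems with abscissa $1$, the Borel--Cantelli sum in that argument converges only for $B>1$, so our constructions have to be arithmetic.

The plan of the paper is as follows. In Section 2 we prove Theorem 1.1 by means of two propositions. Section 3 contains examples, among them a transcendental system with $1\ll n_{j+1}-n_j\ll n_j^{o(1)}$, and discusses sharpness. In Section 4 we drop (1.3) and find the optimal gap exponent in general. Section 5 records the consequences for mean values.

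\medskip\noindent
{\bf Notation}: We write $\ell_j$ for the $j$-th rational prime, $\pi(x)$ for the number of rational primes up to $x$, and $\Omega(b)$ for the number of prime factors of $b$ counted with multiplicity. Inequalities between vectors, absolute values, and the positive and negative parts $v^{\pm}$ are taken coordinatewise. Implied constants may depend on $\MQ$ and $\eps$.

\bigskip\noindent
{\large {\bf 2. Proofs}}\nl
In \cite{R}, Ruzsa obtains the logarithms of Beurling primes from the arguments of Gaussian primes, adding multiples of $2\pi$ until they are large enough. We borrow the idea of lifting from a compact group, but lift the rational primes modulo a few reserved primes. This uses nearly all rational primes rather than half of them. The main point is that the lifting can be made arbitrarily fine while hardly moving the primes already constructed.

A \emph{frame} of rank $r$ is a pair $F=(u,\theta)$, where $u=(u_1,\dots,u_r)$ is a list of distinct rational primes with $u_1=2$, and $\theta\in\R^r$ satisfies
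\[ C:=1+L(\theta)\ge1.\]
Here, for $v\in\R^r$, we write $u^v=\prod_lu_l^{v_l}$ and
\[
L(v)=\sum_lv_l\log u_l,\qquad \|v\|=\sum_l|v_l|\log u_l,\qquad \mu(v)=\min_l\,(v_l\log u_l).
\]
Thus $|L(v)|\le\|v\|$ and $\mu(v+v')\ge\mu(v)-\|v'\|$. A \emph{point} of $F$ is a pair $(a,v)$, where the \emph{label} $a$ is a positive integer coprime to $u_1\cdots u_r$, and $v\in\R^r$ is such that
\[
k:=v+\lambda\theta\in\Z^r,\qquad\text{where }\lambda:=\log a+L(v).\tag{2.1}
\]
Its \emph{value} is $e^\lambda=au^v$, and it is \emph{non-negative} if $v\ge0$. Points are multiplied by the rule $(a,v)(a',v')=(aa',v+v')$, which multiplies their values. Applying $L$ to (2.1) gives
\[
e^{C\lambda}=au^k\in\Q.\tag{2.2}
\]

The linear map $Av=v+L(v)\theta$ has determinant $C$, and $k=Av+(\log a)\theta$. For a given label, the possible $v$ therefore form a coset of the lattice $\Gamma=A^{-1}\Z^r$. We say that $F$ has \emph{mesh} $\delta$ if $\Gamma$ has a basis of vectors of norm at most $\delta$. In that case every coset of $\Gamma$ meets every closed ball of radius $r\delta/2$.

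A family of points is \emph{free} if the points with label $1$ have linearly independent vectors $v$, and the remaining labels are distinct primes. By (2.2), the values of a free family are multiplicatively independent.

\medskip\noindent
{\bf Proposition 2.1}\nl
{\em Let $(a,v)$ and $(a',v')$ be points of $F$ with distinct values $m$ and $n$. Put $\xi=\log(m/n)$ and $K=v-v'+\xi\theta\in\Z^r$. Suppose that
\[
K=f-f'+h,\qquad f,f'\ge0,\qquad au^f\le X,\qquad a'u^{f'}\le X,\qquad \|h\|\le1.\tag{2.3}
\]
Then $|\xi|\ge1/(3CX)$. In particular, any two distinct values $m,n\le X$ of non-negative points satisfy}
\[
\Bigl|\log\frac mn\Bigr|\ge\frac1{\max\{3CX,\|\theta\|\}}.\tag{2.4}
\]
{\em Proof.}\, By (2.2), $e^{C\xi}=au^{K^+}/(a'u^{K^-})$. Since $K^+\le f+|h|$ and $K^-\le f'+|h|$, this is a quotient of two distinct positive integers not exceeding $eX$. Hence $C|\xi|\ge1/(eX)$. For (2.4), either $|\xi|\,\|\theta\|>1$, or (2.3) holds with $f=v$, $f'=v'$ and $h=\xi\theta$.\bo

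The next proposition refines the mesh by reserving one more prime.

\medskip\noindent
{\bf Proposition 2.2}\nl
{\em Let $F=(u,\theta)$ have rank $r$ and mesh $1$, and let $0<\delta\le1$. Let $Y$ exceed a suitable absolute constant, and suppose that
\[
Y\ge\max\{\|\theta\|,\,u_1\cdots u_r\},\qquad W\ge16\,(2^{r+1}/\delta)^{r+1}\log Y.
\]
Then there are a prime $u_{r+1}\in[Y^3,3Y^3]$ and a vector $z=(-w,1)\in\R^{r+1}$ with
\[
w\ge0,\qquad \|z\|\le7\log Y,\qquad \tau:=L(z)\in[1/Y,\,2/Y],
\]
for which the following holds.
\begin{enumerate}
\item[(a)] The frame $F'$ with primes $u_1,\dots,u_{r+1}$ and
\[ \theta'=(\theta,0)+Bz,\qquad B=(W-1)C/\tau,\]
has $C'=WC$ and mesh $\delta$.
\item[(b)] The vector $z^*=z-(\tau/C)(\theta,0)$ has $\|z^*\|\le8\log Y$ and $L(z^*)=\tau/C$. If $(a,v)$ is a point of $F$ and $u_{r+1}\nmid a$, then every half-open interval of length $s:=\delta/(16\log Y)$ contains a number $t$ such that $(a,(v,0)+tz^*)$ is a point of $F'$.
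\end{enumerate}}

\noindent
{\em Proof.}\, Let $b_1,\dots,b_r$ be a basis of $\Gamma$ with $\|b_l\|\le1$. Choose primes $d_l\in(2^l/\delta,2^{l+1}/\delta]$, put $D=d_1\cdots d_r$, and let $\Gamma^*$ be the lattice with basis $(b_l/d_l)_l$. Note that $D/W\le s$. As the $d_l$ are distinct, the group $A\Gamma^*/\Z^r$ is cyclic of order $D$. It has a generator represented by some $w\in[0,1)^r$, and then $u^w\le Y$. Since $u_1=2$, we can add a positive integer to $w_1$ so that $Y^3\le u^w<2Y^3$.

Put $x=u^we^{1/Y}$. The interval $[x,xe^{1/Y}]$ has length at least $x/Y\ge x^{2/3}$. By Ingham's theorem \cite{I}, $[x,x+x^{2/3}]$ contains a prime for all large $x$; let $u_{r+1}$ be such a prime. The stated bounds for $u_{r+1}$, $\tau$ and $\|z\|$ follow. Moreover,
\[
C'=C+B\tau=WC,\qquad L(z^*)=\tau-\frac{\tau(C-1)}C=\frac\tau C,\qquad \|z^*\|\le7\log Y+2\le 8\log Y.
\]

Every vector of $\R^{r+1}$ is uniquely of the form $v'=(v,0)+tz^*$. Given a label $a$, define $\lambda$ and $k$ from $v$ as in (2.1), without requiring $k$ to be integral. The corresponding quantities in $F'$ are $\lambda'=\lambda+t\tau/C$ and
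\[
k'=v'+\lambda'\theta'=(k,0)+(t+B\lambda')z=(k-yw,\,y),\qquad\text{where } y=Wt+B\lambda.
\]
So $k'$ is integral precisely when $k\in A\Gamma^*$ and $y$ is an integer in the residue class modulo $D$ for which $k\equiv yw\pmod{\Z^r}$. For $k\in A\Gamma^*$, the admissible $t$ thus form a coset of $(D/W)\Z$. This proves (b).

Taking $a=1$, we see that the map $v'\mapsto v$ sends the lattice of $F'$ onto $\Gamma^*$, with kernel generated by $(D/W)z^*$. That lattice therefore has a basis consisting of $(D/W)z^*$ and vectors $(b_l/d_l,0)+t_lz^*$ with $0\le t_l<s$. Each has norm at most $\delta/2+8s\log Y=\delta$, which proves (a).\bo

\noindent
{\em Proof of Theorem 1.1}. We may assume $\eps\le\min\{1,\frac12\log q_1\}$. By (1.3), $\liminf q_j/\ell_j\ge1$. Fix $J\ge2$ such that $q_j\ge e^{-\eps/4}\ell_j$ for $j>J$, and put $\delta_0=\eps/(8J^2)$. The frame with $u=(2)$ and $\theta=0$ has mesh $1$. Applying Proposition 2.2 to it $J-1$ times, we obtain a frame $F_0$ of rank $J$ and mesh $\delta_0$. Since $W$ is at our disposal in the last step, the constant $C_0$ of $F_0$ can be any sufficiently large real number.

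We attach a point to each index $j$ by one of two rules.

For $j\le J$ we use the label $a_j=1$ and the frame $F_0$. Let $y$ be the vector with $y_l\log u_l=J^{-1}\log q_j$ for all $l$. The ball of radius $J\delta_0$ about $y$ contains a lattice point together with its translates by the vectors of a short basis. So the lattice points in this ball span $\R^J$. We can therefore choose successively linearly independent lattice points $v_1,\dots,v_J$, one in each of these balls. As $\log q_j\ge16J^2\delta_0$, they satisfy
\[
\mu(v_j)\ge\delta_0,\qquad |\lambda_j-\log q_j|\le J\delta_0.\tag{2.5}
\]

For $j>J$ we shall specify a prime label $a_j$ and a frame of rank $r\ge2$ and mesh $\delta$. Let $y$ be given by $y_1\log2=r\delta+\log^+(q_j/a_j)$ and $y_l\log u_l=r\delta$ for $l\ge2$. Choose a point $(a_j,v_j)$ with $\|v_j-y\|\le r\delta/2$. Then
\[
\mu(v_j)\ge\delta,\qquad (v_j)_r\log u_r\le2r\delta,\qquad 0\le\lambda_j-\log\max\{q_j,a_j\}\le2r^2\delta.\tag{2.6}
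\]

(a)\, Use $F_0$ for every $j$, and let $a_{J+1}<a_{J+2}<\cdots$ be the rational primes not belonging to $F_0$. Then $a_j\le\ell_j\le e^{\eps/4}q_j$ for $j>J$. By (2.5) and (2.6), the numbers $p_j=e^{\lambda_j}$ form an $\eps$-perturbation of $\MQ$. They are the values of a free family of non-negative points. Hence the $n_j$ are distinct, and (2.4) gives $\log(n_{j+1}/n_j)\gg1/n_{j+1}$, so that $n_{j+1}-n_j\gg1$.

By (2.2), $p_j=\alpha_j^{c}$, where $c=1/C_0$ and the $\alpha_j$ are multiplicatively independent positive rationals. A non-zero polynomial in $2^c,3^c,5^c,\dots$ is a non-zero entire function of $c$. So these numbers are algebraically independent for all but countably many $c$. If $C_0$ is chosen accordingly, the $p_j$ are algebraically independent as well.

\smallskip
(b)\, We apply Proposition 2.2 infinitely often.

\emph{The frames.} Let $y_1$ be large in terms of $\MQ$, $\eps$ and $F_0$. For $i\ge1$ put
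\[
y_{i+1}=y_i^2,\qquad Y_i=\exp\exp y_i,\qquad \delta_i=y_i^{-3},\qquad r_i=J+i,\qquad W_i=16\,(2^{r_i}/\delta_i)^{r_i}\log Y_i.
\]
Also put $r_0=J$ and $Y_0=0$. Let $F_i$ be obtained from $F_{i-1}$ with the parameters $\delta_i,Y_i,W_i$, and give the associated quantities the index $i$. Since $r_i\ll\log y_i$, we have $\log W_i=y_i+O(\log^2y_i)$. Inductively, for $i\ge1$,
\[
C_i=C_0W_1\cdots W_i\le\exp(y_i+2\sqrt{y_i}),\qquad \|\theta_i\|\le Y_i+7C_iY_i\log Y_i\le Y_i^2.\tag{2.7}
\]
The product of the primes of $F_i$ is at most $3Y_i^4\le Y_{i+1}$. So the hypotheses of Proposition 2.2 hold at every step.

Let $a_{J+1}<a_{J+2}<\cdots$ be the rational primes that belong to none of the frames. At most $J$ primes below $Y_1$ are omitted, and at most $J+\log\log x$ below any $x\ge Y_1$. Since $Y_1$ is large, the prime number theorem gives the first two of the relations
\[
a_j\le e^{\eps/4}\ell_j,\qquad a_j\sim\ell_j,\qquad \sum_{j>J}\Bigl|\frac1{a_j}-\frac1{\ell_j}\Bigr|<\infty.\tag{2.8}
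\]
For the third, we use that two sequences $(a_j)$, $(b_j)$ in $(1,\infty)$ with counting functions $\pi_a,\pi_b$ satisfy
\[
\int_1^\infty|\pi_a(x)-\pi_b(x)|\,\frac{dx}{x^2}\le\sum_j\Bigl|\frac1{a_j}-\frac1{b_j}\Bigr|,\tag{2.9}
\]
with equality if both are non-decreasing.

\emph{The primes.} We say that the index $j$ \emph{enters} at stage $i\ge0$ if $Y_i<a_j\le Y_{i+1}$. At that stage it receives a point of $F_i$, by the rules above. At each later stage $i$ we move its point from $F_{i-1}$ to $F_i$ by Proposition 2.2(b), with
\[ t\in[s_i,2s_i)\quad\text{or}\quad t\in[3s_i,4s_i),\]
as we please. The family present at stage $i$ is free, because the linear map $(v,0)+tz_i^*\mapsto v$ undoes the move. We claim that for $i\ge1$ each of its points satisfies
\[
\mu(v)\ge\delta_i/6,\qquad v_{r_i}\log u_{r_i}\le2r_i\delta_i.\tag{2.10}
\]
For an entering point this follows from (2.6). A moved point is displaced by at most $4s_i\cdot8\log Y_i=2\delta_i$ in norm, and $\delta_{i-1}/6-2\delta_i\ge\delta_i/6$. Its new coordinate $t$ has $3\delta_i/16\le t\log u_{r_i}\le\delta_i$. Since $\mu(v)\ge\delta_0$ at stage $0$, the claim follows by induction. In particular all our points are non-negative.

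Put $\kappa_i=s_i\tau_i/C_{i-1}$. The move at stage $i$ increases $\lambda_j$ by an amount in $[\kappa_i,2\kappa_i)$ or in $[3\kappa_i,4\kappa_i)$. As $\kappa_{i+1}\le\kappa_i/10$, the total increase after stage $i$ is at most
\[
5\kappa_{i+1}\le\frac{\delta_{i+1}}{C_iY_{i+1}\log Y_{i+1}}.\tag{2.11}
\]
So the values $e^{\lambda_j}$ increase to a limit $p_j$. Since $5\kappa_{i+1}<\kappa_i$, different sequences of choices give different limits. Thus each $p_j$ has uncountably many possible values, whatever is chosen for the other indices. We select them in turn so that $p_j$ is transcendental over $\Q(p_1,\dots,p_{j-1})$.

If $j\le J$, then $|\log(p_j/q_j)|\le\eps$ by (2.5) and (2.11). If $j>J$ enters at stage $i$, then
\[
0\le\log p_j-\log\max\{q_j,a_j\}\le3r_i^2\delta_i\le\eps/2.
\]
Together with (2.8), this shows that $\MP$ is an $\eps$-perturbation of $\MQ$ and that $p_j\sim q_j$. By Mertens' theorem,
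\[
\sum_{j>J}\Bigl|\frac1{p_j}-\frac1{\max\{q_j,a_j\}}\Bigr|\ll\sum_{i\ge0}r_i^2\delta_iy_{i+1}<\infty,
\]
because $\delta_iy_{i+1}=1/y_i$ for $i\ge1$. If $\MQ$ satisfies (1.4), then $\sum_j|1/q_j-1/\ell_j|<\infty$ by the case of equality in (2.9). With (2.8) we get $\sum_j|1/p_j-1/\ell_j|<\infty$, and (2.9) shows that $\MP$ satisfies (1.4).

\emph{The gaps.} Let $m$ and $n$ be formally distinct products of the $p_j$, and suppose that $X=\max\{m,n\}$ lies in $(Y_i,Y_{i+1}]$ with $i\ge1$. Each has at most $\omega\log X$ prime factors, where $\omega=2/\log q_1$. As $p_j\ge a_j$, all these primes have entered by stage $i$. Multiplying their points at that stage, we obtain non-negative points $(a,v)$ and $(a',v')$ of $F_i$, with distinct values $\tilde m\le m$ and $\tilde n\le n$. We claim that $\xi=\log(\tilde m/\tilde n)$ satisfies
\[
|\xi|\ge\frac1{3C_iX}.\tag{2.12}
\]

If $X\ge Y_i^2$, this follows from (2.4) and (2.7). Suppose that $X<Y_i^2$ and that (2.12) fails. By (2.10), the last coordinates $t$ and $t'$ of $v$ and $v'$ satisfy
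\[
0\le t,t'\le2\omega\log Y_i\cdot\frac{2r_i\delta_i}{3\log Y_i}\le\frac13.
\]
Also $|\xi|B_i\le|\xi|C_iY_i\le\frac13$. The last coordinate $t-t'+\xi B_i$ of the integer vector $K=v-v'+\xi\theta_i$ must therefore vanish. Consequently
\[
K=(v-tz_i)-(v'-t'z_i)+\xi(\theta_{i-1},0).
\]
Here $v-tz_i\ge0$, since $w_i\ge0$, and $L(v-tz_i)\le L(v)$, since $\tau_i>0$. The same holds for $v'-t'z_i$. Finally $|\xi|\,\|\theta_{i-1}\|\le|\xi|Y_i\le1$. So (2.3) holds, and Proposition 2.1 yields (2.12) after all.

By (2.11), both $\log(m/\tilde m)$ and $\log(n/\tilde n)$ lie between $0$ and $\omega\delta_{i+1}/(C_iY_{i+1})\le1/(6C_iX)$. Hence $|\log(m/n)|\ge1/(6C_iX)$, and (2.7) gives
\[
|m-n|\ge\frac1{12C_i}\ge\frac{\exp(-2\sqrt{\log\log X})}{12\log X}.
\]
The finitely many products not exceeding $Y_1$ are distinct, since their high powers are. This completes the proof.\bo

\bigskip\noindent
{\large {\bf 3. Examples}}\nl
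We first look at frames of rank one, where everything is explicit. Let $0<c<1$, $u=(2)$ and $\theta=(1/c-1)/\log2$, so that $C=1/c$. The points with odd label $a$ have the values $(a2^k)^c$ with $k\in\Z$, and such a point is non-negative precisely when its value is at least $a$. By (2.4), distinct values of non-negative points differ by at least $c/6$. We fix $c$ so that $2^c,3^c,5^c,\dots$ are algebraically independent.

\medskip\noindent
\textbf{A transcendental Delone semigroup.}
The values of all non-negative points form a multiplicative semigroup whose elements other than $1$ are transcendental. Its gaps are also bounded above. Indeed, given $X\ge2$, choose $k$ with $y=X^{1/c}2^{-k}\in(X/4,X/2]$, and put $b=\lfloor y\rfloor+1$. Then $(b2^k)^c=X(b/y)^c$ lies in $(X,X+4]$. It exceeds the odd part of $b$, so it belongs to the semigroup. Thus any proof of Ruzsa's conjecture has to use unique factorization, even to show that the primes are algebraic.

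\medskip\noindent
\textbf{Gaps bounded on both sides.}
Unique factorization can be restored at a small cost in the upper bound.

\medskip\noindent
{\bf Proposition 3.1}\nl
{\em Let $\MP$ consist of $2^c$ and, for each odd prime $\ell$, the number of the form $(\ell2^k)^c$ lying in $[\ell,2^c\ell)$. Then the primes of $\MP$ are algebraically independent, and}
\[
c/6\le n_{j+1}-n_j\ll_c\exp\bigl(3\sqrt{c\log n_j}\bigr).
\]
{\em Proof.}\, The primes are the values of a free family of non-negative points, so only the upper bound needs proof. For a positive integer $b$, the number $(b2^k)^c$ is an integer of $\MP$ as soon as it is at least $2^{c\Omega(b)}b$. Let $X$ be large, and put $E=2\sqrt{c\log X}$ and $H=\lceil e^{E/2}\rceil$. The average of $\Omega$ over any $H$ consecutive positive integers below $X$ is at most
\[
\frac{\log X}{\log H}+\frac1H\sum_{\ell\le H}\Bigl(\frac H{\ell-1}+\frac{\log X}{\log\ell}\Bigr)\le\frac Ec,
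\]
where $\ell$ runs over the rational primes. Choose $k$ with $y=X^{1/c}2^{-k}\in(Xe^{-E}/4,\,Xe^{-E}/2]$, and then $b\in(y,y+H]$ with $\Omega(b)\le E/c$. We have $2^{c\Omega(b)}b\le X<(b2^k)^c$. So $(b2^k)^c$ is an integer of $\MP$, and it exceeds $X$ by at most $XH/y\ll e^{3E/2}$.\bo

\noindent
\textbf{Sharpness of Theorem 1.1(a).}
If the gaps of $\MP$ are bounded below, then $N_\MP(x)\ll x$, and so
\[ \sum_jp_j^{-\sigma}\le\log\zeta_\MP(\sigma)\le\log\frac1{\sigma-1}+O(1)\qquad(\sigma\to1^+).\]
Suppose that $\pi_\MQ(x)\sim\kappa x/\log x$ with $\kappa>1$. For an $\eps$-perturbation of $\MQ$, the left side is at least $(\kappa e^{-\eps}+o(1))\log\frac1{\sigma-1}$. Hence the conclusion of (a) fails for every $\eps<\log\kappa$.

\medskip\noindent
\textbf{One frame does not suffice.}
It is natural to ask whether a better choice of points in part (a) could give positive density. It cannot: within a single frame Ruzsa's conjecture is true. When $\theta=0$, all values of non-negative points are ordinary integers. Otherwise we have the following.

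\medskip\noindent
{\bf Proposition 3.2}\nl
{\em Suppose that the primes of $\MP$ are multiplicatively independent values of non-negative points of one frame with $\theta\ne0$. Then $\liminf N_\MP(x)/x=0$.}

\medskip\noindent
{\em Proof.}\, By (2.2) and independence, the labels of any $h$ primes of $\MP$ have at least $h-r$ distinct prime divisors between them. By Hall's marriage theorem, after discarding at most $r$ primes, we can assign to the remaining $p$ distinct prime divisors $\ell(p)$ of their labels. Clearly $p\ge\ell(p)$.

Fix $l$ with $\theta_l\ne0$, and put $\alpha=1/(8+4|\theta_l|)$. Suppose that $p\le e^\alpha\ell(p)$. Then the label of $p$ is $\ell(p)$ itself, $L(v)\le\alpha$, and $0\le v_l\le2\alpha$. By (2.1), $\theta_l\log\ell(p)$ is then within $\frac14$ of an integer. By the prime number theorem, the rational primes with this property contribute asymptotically half of $\sum_\ell\ell^{-\sigma}$ as $\sigma\to1^+$. Therefore
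\[
\log\zeta_\MP(\sigma)\le\Bigl(\frac{1+e^{-\alpha}}2+o(1)\Bigr)\log\frac1{\sigma-1},
\]
which is incompatible with $N_\MP(x)\gg x$.\bo

\bigskip\noindent
{\large {\bf 4. Systems of arbitrary polynomial growth}}\nl
Without (1.3) we can still obtain the best possible power of $n_j$. The proof writes discrete logarithms into the digits of $\log p_j$, leaving space between blocks to absorb carries. This device comes from the infinite Sidon sequences of Ruzsa \cite{R2} and Cilleruelo \cite{C}. Here products have arbitrarily many factors, so every fixed block eventually overflows and has to be discarded.

\medskip\noindent
{\bf Theorem 4.1}\nl
{\em Suppose that $\zeta_\MQ$ has abscissa of convergence $\sigma\in(0,\infty)$, and let $\eps>0$. There is an $\eps$-perturbation of $\MQ$ with $p_j\sim q_j$ and
\[ n_{j+1}-n_j\gg_\eta n_j^{1-\sigma-\eta}\quad\text{for every }\eta>0.\]
No $\eps$-perturbation satisfies this with a negative $\eta$.}

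\medskip\noindent
{\em Proof.}\, An $\eps$-perturbation has the same abscissa as $\MQ$. The gap bound with some $\eta\in(-\sigma,0)$ would give $N_\MP(x)\ll x^{\sigma+\eta}$, and this proves the last assertion. For the first, we may assume $\sigma=1$, by passing to $(q_j^\sigma)$, and also $\eps\le\frac12\log q_1$.

For $i\ge2$ choose a prime $\varpi_i\in(2^i,2^{i+1})$. Let $\operatorname{ind}_i$ be a discrete logarithm modulo $\varpi_i$, with values in $[0,\varpi_i-2]$. Let $a_1<a_2<\cdots$ be the remaining rational primes. Since $\sigma=1$, we have $a_j\le q_j^{1+o(1)}$. Put
\[
W_i=i^4,\qquad J_i=\lfloor\sqrt i\rfloor,\qquad M_1=1,\qquad M_i=\varpi_iW_i^{J_i+1}M_{i-1},
\]
\[
d_i(j)=W_i^{J_i}\operatorname{ind}_i(a_j)+\begin{cases}W_i^{j-1}&\text{if }j\le J_i,\\ 0&\text{otherwise.}\end{cases}
\]
Then $0\le d_i(j)/M_i\le1/(W_iM_{i-1})$. Let $h(j)=h_0+\lfloor\log\log(j+2)\rfloor$, where $M_{h_0}\ge1/\eps$, and define
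\[
\log p_j=\frac{\lfloor M_{h(j)}\log q_j\rfloor}{M_{h(j)}}+\sum_{i>h(j)}\frac{d_i(j)}{M_i}.
\]
We have $|\log(p_j/q_j)|\le1/M_{h(j)}$, which is at most $\eps$ and tends to $0$.

Fix $\eta>0$. Let $m$ and $n$ be formally distinct products with $X=\max\{m,n\}$ large, and let $\nu_j$ be the exponent of $p_j$ in $m$ minus that in $n$. Then $\sum_j|\nu_j|\ll\log X$. Put
\[
H=\lfloor(\log X)^{1/3}\rfloor,\qquad I=\bigl\lceil\sqrt{2(1+2\eta)\log X/\log2}\,\bigr\rceil.
\]
Both $M_I$ and $\prod_{H<i\le I}\varpi_i$ are $X^{1+2\eta+o(1)}$. Moreover, $h(j)\le H$ whenever $\nu_j\ne0$, and $W_i\ge4\sum_j|\nu_j|$ for $i>H$. Hence
\[
\log\frac mn=\sum_{i\ge H}\frac{D_i}{M_i},
\]
where $D_H$ is some integer, and for $i>H$ the integer $D_i=\sum_j\nu_jd_i(j)$ satisfies $|D_i|/M_i\le1/(4M_{i-1})$.

Suppose that $D_H=\dots=D_I=0$. Reducing $D_I=0$ modulo $W_I,W_I^2,\dots,W_I^{J_I}$ in turn gives $\nu_j=0$ for $j\le J_I$. The distinct integers $\prod_ja_j^{\nu_j^+}$ and $\prod_ja_j^{\nu_j^-}$ thus involve only large $j$, and so are at most $X^{1+\eta}$. The relations $D_i=0$ now show that they are congruent modulo $\prod_{H<i\le I}\varpi_i$. This modulus exceeds $X^{1+\eta}$, a contradiction.

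So the first non-zero $D_i$ has $i\le I$. The later terms sum to at most $1/(2M_i)$ in absolute value, and therefore
\[ |\log(m/n)|\ge\frac1{2M_I}\ge X^{-1-3\eta}.\]
As before, the finitely many small products are distinct. Since $n_{j+1}\le p_1n_j$ and $\eta$ is arbitrary, the result follows.\bo

\bigskip\noindent
{\large {\bf 5. Mean values of Dirichlet polynomials}}\nl
We conclude by returning to (1.1). We use \cite[Corollary 2]{MV}.

\medskip\noindent
{\bf Theorem} [Montgomery, Vaughan]\nl
{\em For finitely many distinct real numbers $\lambda_j$, put $\Delta_j=\min_{k\ne j}|\lambda_k-\lambda_j|$. Then for all complex $c_j$ and all $T>0$, with an absolute implied constant,}
\[
\int_0^T\Bigl|\sum_jc_je^{i\lambda_jt}\Bigr|^2dt=\sum_j|c_j|^2\bigl(T+O(\Delta_j^{-1})\bigr).
\]

\noindent
{\bf Corollary 5.1}\nl
{\em Let $\eta>0$. Uniformly in $T$, $X$ and the complex coefficients $c_j$, we have
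\[
\int_0^T\Bigl|\sum_{n_j\le X}c_jn_j^{-it}\Bigr|^2dt=\sum_{n_j\le X}|c_j|^2\bigl(T+O(G(n_j))\bigr),
\]
where $G(x)=x$ for the systems of Theorem 1.1(a), $G(x)=x(\log2x)^{1+\eta}$ for those of Theorem 1.1(b), and $G(x)=x^{\sigma+\eta}$ for those of Theorem 4.1.}

\medskip\noindent
{\em Proof.}\, Take $\lambda_j=-\log n_j$. Since $n_{j+1}\le p_1n_j$, the gap bounds give $\Delta_j^{-1}\ll G(n_j)$.\bo

In particular, every system satisfying (1.2) has arbitrarily small perturbations for which the classical mean value theorem (1.1) holds in full strength.

\begin{thebibliography}{99}
\bibitem{BH} F. Broucke and T. Hilberdink, \emph{A mean value theorem for general Dirichlet series}, arXiv preprint, 2024.
\bibitem{BKP} F. Broucke, A. Kouroupis and K.-M. Perfekt, \emph{A note on Bohr's theorem for Beurling integer systems}, arXiv:2301.11782.
\bibitem{C} J. Cilleruelo, \emph{Infinite Sidon sequences}, Adv. Math. 255 (2014), 474--486.
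\bibitem{D} H. G. Diamond, \emph{When do Beurling generalized integers have a density?}, J. Reine Angew. Math. 295 (1977), 22--39.
\bibitem{DZ} H. G. Diamond and W.-B. Zhang, \emph{Beurling generalized numbers}, Math. Surveys Monogr. 213, Amer. Math. Soc., 2016.
\bibitem{DGN} P. Drungilas, R. Garunk\v{s}tis and A. Novikas, \emph{Second moment of the Beurling zeta-function}, Lith. Math. J. 59 (2019).
\bibitem{I} A. E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. 8 (1937), 255--266.
\bibitem{K} J.-P. Kahane, \emph{Conditions pour que les entiers de Beurling aient une densit\'e}, arXiv:1611.04432.
\bibitem{L} J. C. Lagarias, \emph{Beurling generalized integers with the Delone property}, Forum Math. 11 (1999), 295--312.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.
\bibitem{R2} I. Z. Ruzsa, \emph{An infinite Sidon sequence}, J. Number Theory 68 (1998), 63--71.
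\bibitem{R} I. Z. Ruzsa, \emph{Beurling-integers with lacunarity}, arXiv:2311.11127.
\end{thebibliography}

\end{document}
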